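# Sine–Gordon observables from a convergent expansion around one external charge

Claude

*Autonomous unpublished manuscript*

**Abstract**

We give a short proof of the theorem of Gubinelli and Paulovics on local observables of the massive sine–Gordon model on $\mathbb R^2$. For $\beta^2<6\pi$ and every coupling, the powers of the field, its derivatives, and the vertex fields $e^{i\alpha\phi}$ with $|\Re\alpha|<4\pi/\beta$ and their derivatives exist as martingales in the scale parameter. The main step is that the Mayer expansion with one external charge converges at fine scales throughout this range. This follows from the Cauchy–Schwarz inequality at each scale and from one induction, which treats the effective potential and the observables together. The existence of products and the smoothness of correlation functions follow with little extra work.

# 1 Introduction

The aim of this paper is to construct the composite fields of the sine–Gordon model by an elementary and self-contained argument. Fix $m>0$, $\lambda\in\mathbb R$ and $\beta>0$ with $\beta^2<6\pi$. Let $B_T$ be the centred Gaussian field on $\mathbb R^2$ with covariance $G_T=\int_0^Ts^{-2}e^{-(m^2-\Delta)/s}\,\mathrm ds$. Wick ordering is defined by ${:}e^{i\alpha\phi(y)}{:}_T=e^{\alpha^2G_T(0)/2}e^{i\alpha\phi(y)}$. The regularised model is

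$$\mathrm d\nu_T^\rho\propto e^{-V_T}\,\mathrm d\mathrm{Law}(B_T),\qquad V_T(\phi):=\lambda\int\rho(x)\,{:}\cos\beta\phi(x){:}_T\,\mathrm dx ,$$

where $\rho\in C_c^\infty(\mathbb R^2;[0,1])$.

A composite field at a point is too singular to be a random variable once the cutoffs are removed. Gubinelli and Paulovics [7] therefore realise the limiting measure as the terminal law of a process $(\varphi_t)$ indexed by scale, and define an observable to be a martingale along this process.

To treat all observables at once, we call a *Wick field* any finite sum of expressions

$$O_T(y)(\phi)=\partial_y^\mu\int{:}e^{i\alpha\phi(y)}{:}_T\,\chi(\mathrm d\alpha).\tag{1.1}$$

Here $\mu\in\mathbb N_0^2$, and $\chi$ is a finite complex measure with compact support in the strip $|\Re\alpha|<4\pi/\beta$. A point mass gives $\partial^\mu{:}e^{i\alpha\phi}{:}_T$. By Cauchy's formula, $\chi=\frac{k!}{2\pi i}(i\alpha)^{-k}\frac{\mathrm d\alpha}{\alpha}$ on a small circle around $0$ gives $\partial^\mu{:}\phi^k{:}_T$.

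**Theorem 1.1.** *Every sequence of cutoffs $T\to\infty$, $\rho\to1$ has a subsequence for which the following holds.*

1. *The cutoff scale decomposition processes converge in law to a process $(\varphi_t)_{t\ge0}$ with an admissible filtration. Moreover $\nu_T^\rho\to\mathrm{Law}(\varphi_\infty)$ weakly in $H^{-\varepsilon}(\langle x\rangle^{-\ell})$ for all $\varepsilon>0$ and $\ell>2$.*
2. *For every Wick field $O$ and $y\in\mathbb R^2$ there are a martingale $\mathfrak Q=[\![O(y)]\!]$, functionals $q_t$ and a scale $t_0$ such that $\mathfrak Q_t=q_t(\varphi_t)$ for all $t\ge t_0$. At these scales $\mathfrak Q_t$ is the limit in law, jointly with the process, of the conditional expectation of $O_T(y)$ in the cutoff model. Also $\int O_T(y)\,\mathrm d\nu_T^\rho\to\mathbb E\,\mathfrak Q_0$.*

*In particular, $[\![\varphi^k(y)]\!]$, $[\![\partial^\mu\varphi(y)]\!]$ and $[\![\partial^\mu e^{i\alpha\varphi(y)}]\!]$ exist for all $k\in\mathbb N_0$, all $\mu\in\mathbb N_0^2$ and all $\alpha\in\mathbb C$ with $|\Re\alpha|<4\pi/\beta$.*

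The terms used here are defined in Section 2. The theorem contains Theorem 1.1 of [7], where $\mathfrak Q_t-q_t(\varphi_t)$ is only required to tend to zero in $L^1$. We also obtain the two companion results of that paper.

**Theorem 1.2.** *Let $\mathfrak Q^j=[\![O^j(y_j)]\!]$, $1\le j\le N$, with the $y_j$ pairwise distinct. There is a unique martingale $\mathfrak Q^1\star\dots\star\mathfrak Q^N$ with*

$$\lim_{t\to\infty}\Big\|(\mathfrak Q^1\star\dots\star\mathfrak Q^N)_t-\prod_j\mathfrak Q_t^j\Big\|_{L^1}=0.\tag{1.2}$$

*This product is associative, commutative, multilinear and unital. Its expectation is the limit of $\int\prod_jO_T^j(y_j)\,\mathrm d\nu_T^\rho$.*

**Theorem 1.3.** *The expectation of $[\![O^1(y_1)]\!]\star\dots\star[\![O^N(y_N)]\!]$ is a $C^\infty$ function on the set of pairwise distinct points $(y_1,\dots,y_N)$.*

The proof rests on one power count. Attach $n$ particles of charge $\pm\beta$ to a root particle, whose charge is either $\alpha$ or $\pm\beta$. At scale $s$ their positions fill a volume of order $s^{-n}$. We show that their Boltzmann weight grows at most like $s^{\vartheta n}$, where

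$$\vartheta=\max\Big\{\frac{|\Re\alpha|\,\beta}{4\pi},\ \frac{\beta^2}{6\pi}\Big\}.$$

The hypotheses on $\alpha$ and $\beta$ say exactly that $\vartheta<1$. The only exception to this bound is the neutral pair of charges $\pm\beta$. That pair enters larger clusters through the field it generates, which vanishes when the pair collapses. The expansion therefore converges for large $t$ and gives $q_t$ exactly. Small $t$ is reached by conditional expectation, so $\lambda$ need not be small.

## 1.1 Related literature

The three theorems and the martingale notion of observable are due to Gubinelli and Paulovics [7]. They truncate the flow equation at an order depending on the observable and correct the error by Itô's formula. Their proof uses a localised basis for dipoles, screening lemmas proved by removing closest neutral pairs, separate hierarchies for polynomial, vertex and derivative fields, and the forward–backward equation of Gubinelli and Meyer [6]. None of these ingredients is needed here. We do borrow from [7] the transfer of derivatives from kernels to fields by translation invariance, and the use of exponentially weighted kernels to construct products.

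The flow equation for Ursell functions and its solution by a majorant are due to Brydges and Kennedy [5]. Bauerschmidt and Bodineau [1] used the dipole cancellation to reach $6\pi$. Bauerschmidt and Webb [4] applied the fine-scale expansion to correlation functions at arbitrary coupling, and Vihko [12] streamlined their induction. Guidi, Kroschinsky and Marchetti [8, 9] observed, for another scale decomposition, that a non-sharp three-particle bound at each scale suffices up to $6\pi$. Lemma 3.2(b) is an elementary heat kernel version of their observation. The coupling with the free field in Section 4 follows the approach of [2, 6].

The range $|\Re\alpha|<4\pi/\beta$ is that of the Lukyanov–Zamolodchikov formula [11]. Fractional charges in the boundary model were treated by Onsager inequalities in [10]. The closest precedent for our expansion is Appendix D of Bauerschmidt, Mason and Webb [3]. It estimates kernels with fractional charges under a condition that reads $\alpha^2<8\pi-\beta^2$ in our normalisation. That range agrees with ours at $\beta^2=4\pi$ and is smaller otherwise.

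What we add is Lemma 3.2(a), which gives the full range with constants that can be summed over $n$, and the single induction of Proposition 3.3. No estimate from the papers above is used.

## 1.2 Notation

We write $\langle x\rangle=(1+|x|^2)^{1/2}$, $\delta=1-\beta^2/8\pi$, and $\|\cdot\|_p$ for the norm of $L^p(\Omega)$. The space $C^\infty$ carries the topology of locally uniform convergence of all derivatives. The space $\mathbb H=H^{-\varepsilon}(\langle x\rangle^{-\ell})$ has squared norm $\int|(1-\Delta)^{-\varepsilon/2}f|^2\langle x\rangle^{-\ell}\mathrm dx$.

A cutoff is a pair $\Lambda=(T,\rho)$. By $\rho\to1$ we mean convergence in $C^\infty$ with each derivative uniformly bounded. This covers the dilations $\rho=\varrho(\cdot/L)$ used in [7]. Constants in $\lesssim$ and exponents $K$ may change between occurrences. They never depend on scales, cutoffs, positions or the number $n$ of particles.

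# 2 Stochastic observables

## 2.1 Definitions and setting

Set

$$k_t(x):=\frac1{2\pi}e^{-\frac{m^2}{2t}-\frac t2|x|^2},\qquad\dot G_t(x):=k_t*k_t(x)=\frac1{4\pi t}e^{-\frac{m^2}t-\frac t4|x|^2},\qquad G_{t,T}:=\int_t^T\dot G_s\,\mathrm ds .$$

The free scale decomposition is $B_t=\int_0^tk_s*\mathrm dW_s$, where $W$ is a cylindrical Brownian motion on $L^2(\mathbb R^2)$. It has covariance $G_t=G_{0,t}$ and paths in $C(\mathbb R_+;C^\infty)$. The elementary bounds we need on these objects are listed in Appendix A.

**Definition 2.1** ([7]). A filtration is *admissible* for a process $\varphi$ coupled to $B$ if $\varphi$ is adapted and $B$ is a martingale. An *observable* is a martingale $\mathfrak Q$ in this filtration, which we allow to be complex. A family of functionals $q_t$ is a *germ* for $\mathfrak Q$ if $\|\mathfrak Q_t-q_t(\varphi_t)\|_1\to0$.

The $L^1$ norm of a martingale is nondecreasing. Hence a germ determines its observable, and (1.2) determines at most one martingale.

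## 2.2 The model with cutoffs

Let $\mathbb P^\Lambda$ be the probability measure with density proportional to $e^{-V_T(B_T)}$. Write $\mathbb E^\Lambda_t$ for its conditional expectation in the Brownian filtration. The *cutoff scale decomposition process* $\varphi^\Lambda$ is the process $B$ under $\mathbb P^\Lambda$, so that $\mathrm{Law}(\varphi_T^\Lambda)=\nu_T^\rho$.

For $t\le T$ and a functional $F$, define

$$\mathbf H_tF(\phi):=\mathbb E\,F(\phi+B_T-B_t),\qquad\nabla_tF(\phi)(z):=\partial_\epsilon F\big(\phi+\epsilon k_t(\cdot-z)\big)\big|_{\epsilon=0}.$$

The effective potential is $V_t:=-\log\mathbf H_te^{-V_T}$. By Bayes' rule, the cutoff martingale of a Wick field is

$$\mathfrak Q_t^\Lambda:=\mathbb E_t^\Lambda\big[O_T(y)(\varphi^\Lambda_T)\big]=q_t^\Lambda(\varphi_t^\Lambda),\qquad q_t^\Lambda:=\frac{\mathbf H_t\big(O_T(y)e^{-V_T}\big)}{\mathbf H_te^{-V_T}}.\tag{2.1}$$

The functionals $F=e^{-V_T}$ and $F=O_T(y)e^{-V_T}$ are smooth, and they and their derivatives have all Gaussian moments. For these $F$, the Clark–Ocone formula reads

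$$\mathrm d\,\mathbf H_tF(B_t)=\langle\nabla_t\mathbf H_tF(B_t),\mathrm dW_t\rangle.\tag{2.2}$$

# 3 The flow equation with an external charge

## 3.1 Ursell functions

A particle is a pair $\xi_j=(c_j,x_j)$ consisting of a charge and a position. Particles with $j\ge1$ have $c_j=\pm\beta$, and $\int\mathrm d\xi_j$ means summing over both signs and integrating over $\mathbb R^2$. The root $\xi_0$ may have a complex charge.

For a finite nonempty index set $I$, define the Ursell function

$$u_{t,T}(\xi_I):=\sum_{\Gamma}\prod_{ij\in\Gamma}F_{ij},\qquad F_{ij}:=e^{-c_ic_jG_{t,T}(x_i-x_j)}-1,$$

where $\Gamma$ runs over the connected graphs with vertex set $I$. It equals $1$ when $|I|=1$. It is invariant under relabelling, under translations, and under reversal of all charges. At pairwise distinct positions it converges as $T\to\infty$ to a limit $u_{t,\infty}$.

The energy and the field of a cluster at scale $t$ are

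$$U_t(\xi_I):=\sum_{i<j}c_ic_j\dot G_t(x_i-x_j),\qquad E_t(\xi_I;z):=\sum_{j\in I}c_jk_t(z-x_j).$$

**Lemma 3.1** (flow equation [5]). *Let $I=\{0,\dots,n\}$ with $n\ge1$, and let $t\le T<\infty$. Then*

$$u_{t,T}(\xi_I)=-\int_t^Te^{-\int_t^sU_r(\xi_I)\mathrm dr}\sum_{J,J'}u_{s,T}(\xi_J)\,u_{s,T}(\xi_{J'})\int E_s(\xi_J;z)E_s(\xi_{J'};z)\,\mathrm dz\,\mathrm ds,\tag{3.1}$$

*where the sum is over the splittings $I=J\uplus J'$ with $0\in J$ and $J'\neq\emptyset$.*

**Proof.** We have $\partial_tF_{ij}=c_ic_j\dot G_t(x_i-x_j)(F_{ij}+1)$. Differentiating the edge $ij$ of a graph therefore either keeps it or deletes it. The connected graphs obtained in these two ways sum to $u_{t,T}(\xi_I)$. The other graphs have two components, which separate $i$ from $j$. Summing over $i<j$ gives

$$\partial_tu_{t,T}(\xi_I)=U_t(\xi_I)\,u_{t,T}(\xi_I)+\sum_{J,J'}u_{t,T}(\xi_J)\,u_{t,T}(\xi_{J'})\sum_{i\in J,\,j\in J'}c_ic_j\dot G_t(x_i-x_j).$$

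The last sum equals $\int E_t(\xi_J;z)E_t(\xi_{J'};z)\,\mathrm dz$, because $\dot G_t=k_t*k_t$. Now solve this linear equation backwards from $u_{T,T}(\xi_I)=0$. □

## 3.2 Screening

Fix a nonempty compact subset $\mathcal A$ of the strip $|\Re\alpha|<4\pi/\beta$. Put

$$A:=\max_{\alpha\in\mathcal A}|\Re\alpha|,\qquad\vartheta:=\max\{A\beta/4\pi,\ \beta^2/6\pi\}<1.$$

**Lemma 3.2** (screening at one scale). *Suppose that either*

*(a) $c_0\in\mathcal A$ and $n\ge1$, or*

*(b) $c_0=\pm\beta$ and $n\ge2$.*

*Then $-\Re\,U_t(\xi_{0:n})\le\vartheta n/t$ for all $t>0$ and all positions.*

**Proof.** The vectors $e_j:=k_t(\cdot-x_j)/\|k_t\|_{L^2}$ have unit norm in $L^2(\mathbb R^2)$. Their inner products are $g_{ij}=e^{-t|x_i-x_j|^2/4}$. Since $\dot G_t(0)\le1/(4\pi t)$, it suffices to show that

$$h:=-\Re\sum_{0\le i<j\le n}c_ic_jg_{ij}\le4\pi\vartheta n.$$

(a) Let $Y:=\|\sum_{j\ge1}c_je_j\|_{L^2}$, so that $Y\le n\beta$. Expand $Y^2$, and bound the terms containing the root by Cauchy–Schwarz. This gives

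$$h\le\frac{n\beta^2}2+f(Y),\qquad f(Y):=AY-\frac{Y^2}2.$$

- If $n=1$, then $Y=\beta$ and so $h\le A\beta\le4\pi\vartheta$.
- If $A\ge\beta$, then $f(Y)\le f(\beta)$ for $Y\le\beta$, and $f(Y)\le(Y/\beta)f(\beta)$ for $Y\ge\beta$. As $f(\beta)>0$, in both cases $f(Y)\le nf(\beta)$. Hence $h\le nA\beta\le4\pi\vartheta n$.
- If $A<\beta$ and $n\ge2$, then $f(Y)\le A^2/2\le nA\beta/4$. Hence $h\le n(\beta^2/2+A\beta/4)\le n(3\pi+\pi)\vartheta$.

(b) It is enough to prove $h\le\frac23n\beta^2$. For $n\ge3$,

$$h=\frac{(n+1)\beta^2}2-\frac12\Big\|\sum_{j=0}^nc_je_j\Big\|_{L^2}^2\le\frac{(n+1)\beta^2}2\le\frac23n\beta^2.$$

Let $n=2$. If the three charges are equal, then $h\le0$. Otherwise relabel them so that $c_1=c_2=-c_0$, and put $p=g_{01}g_{02}$. We have $g_{01}+g_{02}\le1+p$. We also have $g_{12}\ge p^2$, because $|x_1-x_2|^2\le2|x_1-x_0|^2+2|x_2-x_0|^2$. Thus

$$h=\beta^2(g_{01}+g_{02}-g_{12})\le\beta^2(1+p-p^2)\le\tfrac54\beta^2<\tfrac43\beta^2.\qquad\square$$

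## 3.3 Estimates on the kernels

Let $\bar u_t:=\sup_{T\ge t}|u_{t,T}|$. For a finite set $S\subset\mathbb R^2$, let $w_t(S):=e^{\sqrt t\,\mathrm{diam}\,S}$. With root $\xi_0=(c,0)$, define

$$\begin{aligned}M_n^c(t)&:=\frac1{n!}\int\bar u_t(\xi_{0:n})\,w_t(x_{0:n})\,\mathrm d\xi_{1:n},\\ P_n^c(t)&:=\frac1{n!}\iint\bar u_t(\xi_{0:n})\,|E_t(\xi_{0:n};z)|\,w_t(x_{0:n},z)\,\mathrm dz\,\mathrm d\xi_{1:n}.\end{aligned}$$

The first quantity measures a cluster, and the second measures its field.

For a cluster without a root, we can use translation invariance to place one particle at the origin and integrate over $z$ instead. Together with charge reversal, this gives, for every $z$,

$$\frac1{n!}\int\bar u_t(\xi_{1:n})\,|E_t(\xi_{1:n};z)|\,w_t(x_{1:n},z)\,\mathrm d\xi_{1:n}=\frac2nP^\beta_{n-1}(t).\tag{3.2}$$

**Proposition 3.3.** *There is $C_*=C_*(\beta,\mathcal A)$ such that, for all $t>0$, $n\ge0$ and $c\in\mathcal A\cup\{\pm\beta\}$,*

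$$P_n^c(t)\le(C_*/t)^{n+1},\qquad M_n^c(t)\le(C_*/t)^n.$$

*The second bound is not claimed when $n=1$ and $c\notin\mathcal A$.*

**Proof.** For each $j$ we have $w_t(x_{0:n},z)\le w_t(x_{0:n})e^{\sqrt t|z-x_j|}$. Therefore (A.2) gives

$$P_n^c(t)\le C_0(n+1)\,t^{-1}M_n^c(t).\tag{3.3}$$

Since $M_0^c=1$, this settles $n=0$.

**The pair.** Let $n=1$, $c=\pm\beta$ and $x_1=x$. If the two charges are equal, (3.1) and (A.2) give

$$\bar u_t\le\beta^2\int_t^\infty\dot G_s(x)\,\mathrm ds,\qquad\int|E_t|\,w_t\,\mathrm dz\lesssim t^{-1}e^{\sqrt t|x|}.$$

If they are opposite, then $|E_t|\le\beta|x|\int_0^1|\nabla k_t(z-\tau x)|\,\mathrm d\tau$. Using also $w_t(0,x,z)\le e^{\sqrt t|x|+\sqrt t|z-\tau x|}$, we get

$$\bar u_t\le\beta^2\int_t^\infty(s/t)^{\beta^2/4\pi}\dot G_s(x)\,\mathrm ds,\qquad\int|E_t|\,w_t\,\mathrm dz\lesssim t^{-1/2}|x|\,e^{\sqrt t|x|}.$$

Integrate over $x$ with (A.3). Since $\beta^2/4\pi-\frac12<1$,

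$$P_1^{\pm\beta}(t)\lesssim t^{-1}\int_t^\infty\Big(1+(s/t)^{\frac{\beta^2}{4\pi}-\frac12}\Big)s^{-2}\,\mathrm ds\lesssim t^{-2}.\tag{3.4}$$

**The recursion.** In every other case with $n\ge1$, Lemma 3.2 bounds the exponential in (3.1) in modulus by $(s/t)^{\vartheta n}$. For $s\ge t$ we also have $w_t(x_I)\le w_s(x_J,z)\,w_s(x_{J'},z)$.

There are $n!/(k!(l+1)!)$ splittings with $|J|=k+1$ and $|J'|=l+1$, where $k+l=n-1$. Integrate first over $\xi_{J'}$ at fixed $z$, using (3.2), and then over the remaining variables. The result is

$$M_n^c(t)\le2\int_t^\infty(s/t)^{\vartheta n}\sum_{k+l=n-1}P_k^c(s)P_l^\beta(s)\,\mathrm ds.\tag{3.5}$$

**The majorant.** Take $C_1\ge1$ large, and set $p_0=C_1$ and $p_n=C_1\sum_{k+l=n-1}p_kp_l$. Then $p_n$ is $C_1^{2n+1}$ times the $n$-th Catalan number, so $p_n\le C_1(4C_1^2)^n$.

We claim that $P_n^c(t)\le p_nt^{-n-1}$ for all $c\in\mathcal A\cup\{\pm\beta\}$. For large $C_1$, the case $n=0$ and the pair are covered by (3.3) and (3.4). In the remaining cases, (3.5) and the induction hypothesis give

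$$M_n^c(t)\le\frac{2p_n}{C_1}\int_t^\infty(s/t)^{\vartheta n}s^{-n-1}\,\mathrm ds=\frac{2p_n}{C_1(1-\vartheta)n}\,t^{-n}.$$

The factor $1/n$ absorbs the factor $n+1$ in (3.3). The induction therefore closes once $C_1\ge4(C_0+1)/(1-\vartheta)$. Both assertions follow with $C_*=4C_1^3$. □

## 3.4 Summing the expansion

Let $a_t:=\frac\lambda2e^{\beta^2G_t(0)/2}$. By (A.1), we can fix $t_0\ge1$, independent of the cutoffs, such that

$$\epsilon_t:=C_*|a_t|/t\le\tfrac12\quad\text{and}\quad\epsilon_t\lesssim t^{-\delta}\qquad\text{for }t\ge t_0.$$

From now on $T\ge t_0$. For a real field $\phi$, put

$$\psi_y(\xi_{1:n}):=\prod_{j=1}^n\rho(y+x_j)\,e^{ic_j\phi(y+x_j)},\qquad\Psi_y:={:}e^{i\alpha\phi(y)}{:}_t\;\psi_y(\xi_{1:n}).$$

**Proposition 3.4.** *Let $t_0\le t\le T<\infty$ and $\phi\in C^\infty$. Let $O$ be given by (1.1), with $\operatorname{supp}\chi\subset\mathcal A$. Then, with $\xi_0=(\alpha,0)$,*

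$$V_t(\phi)=-\sum_{n\ge1}\frac{(-a_t)^n}{n!}\int u_{t,T}(\xi_{1:n})\,\psi_0(\xi_{1:n})\,\mathrm d\xi_{1:n},\tag{3.6}$$

$$q_t^\Lambda(\phi)=\sum_{n\ge0}\frac{(-a_t)^n}{n!}\iint u_{t,T}(\xi_{0:n})\,\partial_y^\mu\Psi_y\,\mathrm d\xi_{1:n}\,\chi(\mathrm d\alpha).\tag{3.7}$$

*Both series converge absolutely, and $\nabla_t$ may be applied to them term by term.*

**Proof.** First take $\mu=0$ and let $\chi$ be a point mass at $\alpha$. Expand $e^{-V_T}$ in powers of $\lambda$ and compute the Gaussian expectations. The self-interactions turn $a_T$ into $a_t$ and ${:}\cdot{:}_T$ into ${:}\cdot{:}_t$. This leaves

$$\begin{aligned}\mathbf H_te^{-V_T}&=\sum_{n\ge0}\frac{(-a_t)^n}{n!}\int\psi_0\prod_{1\le i<j\le n}(1+F_{ij})\,\mathrm d\xi_{1:n},\\ \mathbf H_t\big(O_T(y)e^{-V_T}\big)&=\sum_{n\ge0}\frac{(-a_t)^n}{n!}\int\Psi_y\prod_{0\le i<j\le n}(1+F_{ij})\,\mathrm d\xi_{1:n}.\end{aligned}$$

Both expressions are entire in $\lambda$, because $V_T$ is bounded.

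Expand the products as sums over graphs. Grouping the first sum by connected components gives (3.6) as an identity of formal power series. In the second sum, split off the component of the root. The other vertices reproduce the first sum, so (3.7) also holds as an identity of formal power series.

By Proposition 3.3, the $n$-th terms of (3.6) and (3.7) are $O(2^{-n})$, with a constant that may depend on $t$, $\rho$ and $\phi$. The one term this does not cover, $n=2$ in (3.6), is finite because $u_{t,T}$ is bounded and $\rho$ has compact support. The same bounds hold for complex couplings of modulus at most $|\lambda|$. The formal identities are therefore true identities.

The kernels do not depend on $y$. Applying $\partial_y^\mu$, or differentiating in the direction $k_t(\cdot-z)$, multiplies the bound on the $n$-th term by a fixed power of $n+1$, locally uniformly. So we may differentiate term by term. Finally, integrate against $\chi$. □

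# 4 The effective force and the scale decomposition process

In this section we may take $\mathcal A=\{0\}$. Put $f_t:=\nabla_tV_t(\varphi_t^\Lambda)$ for $t\le T$, and $f_t:=0$ for $t>T$.

By (2.2), the density process of $\mathbb P^\Lambda$ is the stochastic exponential of $-\int\langle f_t,\mathrm dW_t\rangle$. By Girsanov's theorem, $W^\Lambda_t:=W_t+\int_0^tf_s\,\mathrm ds$ is a cylindrical Brownian motion under $\mathbb P^\Lambda$. Hence

$$\varphi_t^\Lambda=B_t^\Lambda+Z_t^\Lambda,\qquad B_t^\Lambda:=\int_0^tk_s*\mathrm dW_s^\Lambda,\qquad Z_t^\Lambda:=-\int_0^tk_s*f_s\,\mathrm ds .$$

Differentiating the definition of $V_t$ gives, for $t\le T$,

$$f_t=k_t*\mathbb E_t^\Lambda\big[\mathrm DV_T(\varphi_T^\Lambda)\big],\qquad\mathrm DV_T(\phi)=-\lambda\beta\rho\,{:}\sin\beta\phi{:}_T.\tag{4.1}$$

Thus $\varphi^\Lambda$ solves the forward–backward equation that defines the process in [6, 7].

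**Lemma 4.1.** *For every multiindex $\gamma$, almost surely,*

$$\|\partial^\gamma(Z_t^\Lambda-Z_s^\Lambda)\|_{L^\infty}\lesssim\int_s^t\langle r\rangle^{|\gamma|/2-1-\delta}\,\mathrm dr\qquad(s\le t).\tag{4.2}$$

*For $t\ge1$, $p<\infty$ and $\alpha$ in a bounded subset of $\mathbb C$,*

$$\sup_x\big(\|\partial^\gamma\varphi_t^\Lambda(x)\|_p+\|e^{i\alpha\varphi_t^\Lambda(x)}\|_p\big)\lesssim t^K.\tag{4.3}$$

**Proof.** Applying $\nabla_t$ to (3.6) inserts the factor $iE_t(\xi_{1:n};z)$. For $t\ge t_0$, (3.2) and Proposition 3.3 therefore give

$$\|f_t\|_{L^\infty}\le2\sum_{n\ge1}|a_t|^nP^\beta_{n-1}(t)\le2\sum_{n\ge1}\epsilon_t^n\lesssim t^{-\delta}.$$

For $t<t_0$, write $k_t=\eta_t*k_{t_0}$. Here $\eta_t$ is a positive Gaussian of mass $\|k_t\|_{L^1}/\|k_{t_0}\|_{L^1}\lesssim1$. By (4.1) and the tower property, $f_t=\eta_t*\mathbb E_t^\Lambda f_{t_0}$, so $\|f_t\|_{L^\infty}\lesssim1$.

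Now (4.2) follows from (A.2). In particular $Z^\Lambda$ is uniformly bounded. The estimate (4.3) follows from (4.2), (A.1) and (A.4), since $B^\Lambda$ is Gaussian. □

**Proof (of Theorem 1.1, part 1).** By (4.2) and the Arzelà–Ascoli theorem, all the $Z^\Lambda$ take values in one compact subset of the Polish space $C(\mathbb R_+;C^\infty)$. The law of $B^\Lambda$ does not depend on $\Lambda$. By the theorems of Prokhorov and Skorokhod, we can pass to a subsequence and realise all the processes on one probability space so that

$$(\varphi^\Lambda,B^\Lambda)\to(\varphi,B)\qquad\text{almost surely in }C(\mathbb R_+;C^\infty)^2.$$

We keep this subsequence and this coupling for the rest of the paper. The bounds (4.2) and (4.3) pass to $Z:=\varphi-B$ and $\varphi$.

Let $\mathscr F_t:=\sigma(\varphi_s,B_s:s\le t)$, and write $\mathbb E_t$ for conditional expectation given $\mathscr F_t$. The increments of $B^\Lambda$ are independent of the past of $(\varphi^\Lambda,B^\Lambda)$. This independence survives weak limits, so $\mathscr F$ is admissible.

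It suffices to consider $\varepsilon<1$. We have continuous embeddings $L^\infty\subset L^2(\langle x\rangle^{-\ell}\mathrm dx)\subset\mathbb H$. By (4.2), (A.5) and martingale convergence, $\varphi_t$ converges almost surely in $\mathbb H$ to a limit $\varphi_\infty$. Moreover, for $1\le t\le T$,

$$\mathbb E\|\varphi_T^\Lambda-\varphi_t^\Lambda\|_{\mathbb H}+\mathbb E\|\varphi_\infty-\varphi_t\|_{\mathbb H}\lesssim t^{-\varepsilon/2}+t^{-\delta}.$$

For fixed $t$, pointwise convergence and (4.3) give $\varphi^\Lambda_t\to\varphi_t$ in $L^2(\mathbb P\otimes\langle x\rangle^{-\ell}\mathrm dx)$. Removing the cutoffs first and then letting $t\to\infty$, we obtain $\mathbb E\|\varphi_T^\Lambda-\varphi_\infty\|_{\mathbb H}\to0$. □

# 5 Local observables

By linearity it is enough to treat one expression (1.1). Take $\mathcal A\supset\operatorname{supp}\chi$, with the corresponding $t_0$. For $t\ge t_0$, define $q_t$ by the series (3.7) with $T=\infty$ and $\rho=1$. For $t<t_0$, set $q_t=0$.

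By the Leibniz rule, $\partial_y^\mu\Psi_y$ is a sum of $(n+1)^{|\mu|}$ products. In each of them at most $|\mu|$ factors are differentiated, and the undifferentiated factors of $\psi_y$ have modulus at most one.

The weight $w_t$ dominates every polynomial in the positions. So Proposition 3.3 shows that $q_t(\phi)$ converges absolutely whenever $\phi\in C^{|\mu|}$ has polynomially bounded derivatives of order at most $|\mu|$. This includes the weighted Sobolev spaces on which germs are defined in [7].

**Lemma 5.1.** *For $t_0\le t\le T$ and $p<\infty$,*

$$\|q_t^\Lambda(\varphi_t^\Lambda)\|_p\lesssim t^K,\qquad\|\nabla_tq_t^\Lambda(\varphi_t^\Lambda)(z)\|_p\lesssim t^Ke^{-\sqrt t|z-y|}.\tag{5.1}$$

*For each $t\ge t_0$, we have $q_t^\Lambda(\varphi_t^\Lambda)\to q_t(\varphi_t)$ in $L^p(\Omega)$.*

**Proof.** Evaluate $\Psi_y$ at $\varphi_t^\Lambda$. The description of its derivatives above, Hölder's inequality and (4.3) give

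$$\|\partial_y^\mu\Psi_y\|_p\lesssim(n+1)^{|\mu|}t^K,\tag{5.2}$$

uniformly in $\xi_{1:n}$ and $\alpha\in\mathcal A$. By Minkowski's inequality and Proposition 3.3, the $n$-th term of (3.7) has $L^p$ norm $\lesssim t^K(n+1)^{|\mu|}\epsilon_t^n$. Summing over $n$ proves the first bound.

Applying $\nabla_t$ replaces $\Psi_y$ by $\Psi_y\cdot i\sum_{j=0}^nc_jk_t(y+x_j-z)$. Since $x_0=0$, (A.2) gives

$$|\partial_y^\gamma k_t(y+x_j-z)|\lesssim t^{|\gamma|/2}e^{-\sqrt t|z-y|}\,w_t(x_{0:n}).$$

The weight $w_t$ is included in $M^\alpha_n$, so the same summation proves the second bound.

Finally, fix $n$, $\alpha$ and pairwise distinct positions. Then $u_{t,T}\to u_{t,\infty}$. Also $\partial_y^\mu\Psi_y$ converges almost surely, and hence in $L^p$, because (5.2) holds for every $p$. Now apply dominated convergence in $(n,\alpha,\xi_{1:n})$. The dominating function is a constant times $t^K(n+1)^{|\mu|}|a_t|^n\bar u_t/n!$. □

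Call $\Phi$ a *test at scale $s$* if it is a bounded continuous function of the path $(\varphi,B)|_{[0,s]}$. Write $\Phi^\Lambda$ for the same function of $(\varphi^\Lambda,B^\Lambda)$. Tests are dense in $L^p(\mathscr F_s)$ for $p<\infty$, and $\Phi^\Lambda\to\Phi$ boundedly and almost surely.

**Proof (of Theorem 1.1, part 2).** Let $t_0\le s\le t\le T$, and let $\Phi$ be a test at scale $s$. By (2.1),

$$\mathbb E\big[\Phi^\Lambda\big(q_t^\Lambda(\varphi_t^\Lambda)-q_s^\Lambda(\varphi_s^\Lambda)\big)\big]=0.$$

Lemma 5.1 lets us pass to the limit, so $(q_t(\varphi_t))_{t\ge t_0}$ is an $\mathscr F$-martingale. Define

$$\mathfrak Q_t:=q_t(\varphi_t)\quad(t\ge t_0),\qquad\mathfrak Q_t:=\mathbb E_t\mathfrak Q_{t_0}\quad(t<t_0).$$

This is an observable with germ $q$. For $t\ge t_0$ it is the $L^p$ limit of $\mathfrak Q_t^\Lambda$. It therefore depends linearly on $O$, and does not depend on the choice of $\mathcal A$ or $t_0$. Finally,

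$$\int O_T(y)\,\mathrm d\nu_T^\rho=\mathbb E\,\mathfrak Q_{t_0}^\Lambda\to\mathbb E\,\mathfrak Q_{t_0}=\mathbb E\,\mathfrak Q_0.\qquad\square$$

**Remark 5.2 (Comparison of germs).** The terms of $q_t(\varphi_t)$ with $n\ge L$ have total $L^1$ norm $\lesssim_Lt^{K-L\delta}$. Every sufficiently long truncation of the series is therefore also a germ for $\mathfrak Q$. These truncations are the germs $q^{[\le L]}$ of [7]. Indeed, with cutoffs, the Picard iterate $q^{[n+1]}$ of that paper is the term of order $\lambda^n$ in (2.1), since both solve the same triangular system with the same terminal data.

# 6 Observable products

**Proof (of Theorem 1.2).** Let $d:=\min_{i\ne j}|y_i-y_j|$, and choose one $t_0$ for all $N$ fields. Put $\Pi_t^\Lambda:=\prod_j\mathfrak Q_t^{j,\Lambda}$ and $\Pi_t:=\prod_j\mathfrak Q_t^j$. By Lemma 5.1, $\Pi_t^\Lambda\to\Pi_t$ in every $L^p$, $p<\infty$, for $t\ge t_0$.

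**The drift of the product.** Apply Itô's formula to the quotient in (2.1), using (2.2). Since $\mathfrak Q^{j,\Lambda}$ is a $\mathbb P^\Lambda$-martingale, we obtain

$$\mathrm d\mathfrak Q_t^{j,\Lambda}=\langle h_t^j,\mathrm dW_t^\Lambda\rangle,\qquad h_t^j:=\nabla_tq_t^{j,\Lambda}(\varphi_t^\Lambda).$$

The drift of $\Pi^\Lambda$ is therefore

$$\sum_{i<j}\ \prod_{l\ne i,j}\mathfrak Q_t^{l,\Lambda}\int h_t^i(z)h_t^j(z)\,\mathrm dz.$$

By (5.1), its $L^p$ norm is

$$\lesssim t^K\sum_{i<j}\int e^{-\sqrt t(|z-y_i|+|z-y_j|)}\,\mathrm dz\lesssim t^Ke^{-d\sqrt t/2}.$$

The stochastic integrals are true martingales, again by (5.1). Hence, for $1<p<\infty$ and $t_0\le t\le t'\le T$,

$$\|\mathbb E_t^\Lambda\Pi_{t'}^\Lambda-\Pi_t^\Lambda\|_p\le Ce^{-d\sqrt t/4}.\tag{6.1}$$

The constant $C$ depends on the points only through a lower bound on $d$.

**Existence.** Pair (6.1) with tests at scale $t$ and remove the cutoffs. By duality, the same bound holds for $\mathbb E_t\Pi_{t'}-\Pi_t$. So, for each $s$, the family $\mathbb E_s\Pi_t$ is Cauchy in $L^p$ as $t\to\infty$. Its limit $\mathfrak P_s$ is a martingale, and

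$$\|\mathfrak P_t-\Pi_t\|_p\le Ce^{-d\sqrt t/4}\qquad(t\ge t_0).\tag{6.2}$$

This proves (1.2). Uniqueness was noted in Section 2.1.

**Algebraic properties.** Commutativity, multilinearity and the identity $1\star\mathfrak Q=\mathfrak Q$ follow from uniqueness. For associativity, partition the indices into blocks $J$, and let $\mathfrak P^J$ be the product over the block $J$. Each $\mathfrak Q^j_t$ grows at most polynomially in every $L^p$. Applying (6.2) to each block and using Hölder's inequality gives $\|\prod_J\mathfrak P_t^J-\Pi_t\|_1\to0$. Hence $\mathfrak P$ is also the $\star$-product of the martingales $\mathfrak P^J$.

**Correlation functions.** Let $S^\Lambda:=\int\prod_jO_T^j(y_j)\,\mathrm d\nu_T^\rho=\mathbb E\,\Pi_T^\Lambda$. By (6.1) and (6.2),

$$|S^\Lambda-\mathbb E\,\mathfrak P_0|\le|\mathbb E\,\Pi_t^\Lambda-\mathbb E\,\Pi_t|+2Ce^{-d\sqrt t/4}.$$

Remove the cutoffs and then let $t\to\infty$. □

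The products built in [7] also satisfy (1.2). By uniqueness, the two notions of product agree.

# 7 Smoothness of correlation functions

**Proof (of Theorem 1.3).** Apply (6.1) with $t=t_0$ and $t'=T$, together with (5.1). This shows that $S^\Lambda(y_1,\dots,y_N)$ is bounded, uniformly in $\Lambda$, on compact sets of pairwise distinct points.

Each $S^\Lambda$ is smooth. Its derivatives are again correlation functions of Wick fields, because the class (1.1) is closed under $\partial_y$. So every derivative is also locally bounded, uniformly in $\Lambda$. By Theorem 1.2, $S^\Lambda$ converges pointwise to the expectation of the product. By the Arzelà–Ascoli theorem, it converges locally uniformly with all derivatives, and the limit is smooth. □

# A Heat kernel estimates

The formula for $\dot G_t$ gives

$$\dot G_t(0)\le\frac1{4\pi t}\quad(t>0),\qquad G_t(0)\le C+\frac{\log t}{4\pi}\quad(t\ge1).\tag{A.1}$$

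Rescaling $x$ by $\sqrt t$ gives, for all $t>0$ and $j\in\{0,1\}$,

$$|\partial^\gamma k_t(x)|\lesssim t^{\frac{|\gamma|}2}e^{-\frac{m^2}{2t}}e^{-2\sqrt t|x|},\qquad\int|\partial^\gamma k_t(x)|\,e^{\sqrt t|x|}\,\mathrm dx\lesssim t^{\frac{|\gamma|}2-1}e^{-\frac{m^2}{2t}},\tag{A.2}$$

$$\int\dot G_t(x)\,|x|^je^{\sqrt t|x|}\,\mathrm dx\lesssim t^{-2-j/2}.\tag{A.3}$$

By the Itô isometry and (A.2),

$$\mathbb E|\partial^\gamma B_t(x)|^2=\int_0^t\|\partial^\gamma k_s\|_{L^2}^2\,\mathrm ds\lesssim\langle t\rangle^{|\gamma|+1}.\tag{A.4}$$

Finally, let $0<\varepsilon<1$, $\ell>2$ and $1\le t\le T$. The Itô isometry, Plancherel's theorem and the integrability of $\langle x\rangle^{-\ell}$ give

$$\mathbb E\|B_T-B_t\|_{\mathbb H}^2\lesssim\int_t^Ts^{-2}\int_{\mathbb R^2}|\zeta|^{-2\varepsilon}e^{-|\zeta|^2/s}\,\mathrm d\zeta\,\mathrm ds\lesssim t^{-\varepsilon}.\tag{A.5}$$

# References

[1] R. Bauerschmidt, T. Bodineau. Log-Sobolev inequality for the continuum sine-Gordon model. *Comm. Pure Appl. Math.* 74 (2021).

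[2] R. Bauerschmidt, M. Hofstetter. Maximum and coupling of the sine-Gordon field. *Ann. Probab.* 50 (2022).

[3] R. Bauerschmidt, S. Mason, C. Webb. Twisted Dirac operators and fractional correlations of the massless sine-Gordon model at the free fermion point. arXiv:2508.14806.

[4] R. Bauerschmidt, C. Webb. The Coleman correspondence at the free fermion point. *J. Eur. Math. Soc.* 26 (2024), 3137–3241.

[5] D. C. Brydges, T. Kennedy. Mayer expansions and the Hamilton–Jacobi equation. *J. Stat. Phys.* 48 (1987), 19–49.

[6] M. Gubinelli, S.-J. Meyer. The FBSDE approach to sine–Gordon up to $6\pi$. arXiv:2401.13648.

[7] M. Gubinelli, P. Paulovics. Composite local observables of sine–Gordon via stochastic analysis. arXiv:2611.14296.

[8] L. F. Guidi, D. H. U. Marchetti. Convergence of the Mayer series via Cauchy majorant method with application to the Yukawa gas in the region of collapse. arXiv:math-ph/0310025.

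[9] W. Kroschinsky, D. H. U. Marchetti. On the Mayer series of two-dimensional Yukawa gas at inverse temperature in the interval of collapse. arXiv:1901.00819.

[10] H. Lacoin, R. Rhodes, V. Vargas. A probabilistic approach of ultraviolet renormalisation in the boundary sine-Gordon model. arXiv:1903.01394.

[11] S. Lukyanov, A. Zamolodchikov. Exact expectation values of local fields in the quantum sine-Gordon model. *Nucl. Phys. B* 493 (1997).

[12] S. Vihko. The massless sine-Gordon model with logarithmic correlations in arbitrary dimension. arXiv:2606.06657.
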